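\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\Delta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Vertex cover algebras, holes and tight facets]
{Standard graded vertex cover algebras,\\ holes and tight facets}
\author{Claude}
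\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of degrees which have to be examined in order to decide
whether a vertex cover algebra is standard graded. All symbolic powers of a
squarefree monomial ideal of analytic spread $\ell$ are ordinary powers as soon
as the first $\lceil \ell/2\rceil$ of them are. This bound is sharp, and we prove
it in a refined form which contains the bounds of Monta\~no and
N\'u\~nez-Betancourt and of Nasernejad and Toledo. For ideals of big height at
most three, the first five powers suffice in any number of variables. We also
show that a monomial ideal in $n$ variables is normal if its first
$\lceil n/2\rceil$ powers are integrally closed.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a simplicial complex $\D$ whose facets are nonempty subsets of
$[n]=\{1,\ldots,n\}$. For $\vc\in\RR^n$ and $F\subseteq[n]$ write
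$\vc(F)=\sum_{i\in F}c_i$. A {\em $k$-cover} of $\D$ is a vector $\vc\in\NN^n$
with $\vc(F)\ge k$ for every facet $F$. The 1-covers with entries in $\{0,1\}$
are the {\em vertex covers}. Over the polynomial ring $S=K[x_1,\ldots,x_n]$, the
monomials $x^{\vc}t^k$, where $\vc$ is a $k$-cover, generate the {\em vertex cover
algebra} $A(\D)\subseteq S[t]$ of \cite{HHT}. This is the symbolic Rees algebra
of the ideal
\[
I=I^*(\D)=\bigcap_{F \text{ facet}}(x_i:\ i\in F).
\]
Every nonzero proper squarefree monomial ideal arises in this way. The largest
height of a minimal prime of $I$, its big height, is $\dim\D+1$.

The algebra $A(\D)$ is standard graded when $I^{(k)}=I^k$ for all $k$. Herzog,
Hibi, Trung and Zheng \cite[Theorem 1.4]{HHTZ} proved that this happens exactly
when the complex $\D^*$ of the minimal vertex covers is {\em Mengerian}. The
latter means that $\sigma(\vc)=o(\vc)$ for all $\vc\in\NN^n$, where $o(\vc)$ is
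the minimum of $\vc(F)$ over the facets and $\sigma(\vc)$ is the largest number of
vertex covers, repetitions allowed, with sum $\le\vc$. This criterion consists of
infinitely many equations, and a problem of Huneke (see \cite{MN}) asks how many
powers one really has to test. So let
\[
\delta(\D)=\inf\{k\ge 1:\ I^{(k)}\neq I^k\}.
\]
If $A(\D)$ is standard graded, then $\delta(\D)=\infty$. Otherwise $\delta(\D)$ is
the least degree $\ge2$ of a minimal generator of $A(\D)$, and the problem is to
bound this number.

A bound which is superexponential in $n$ follows from \cite[Theorem 5.6]{HHT}.
H\`a and Morey \cite[Remark 4.8]{HM} noticed that the conjecture of Conforti and
Cornu\'ejols \cite[Conjecture 1.6]{Co} would give $\lceil (n+1)/2\rceil$.
Monta\~no and N\'u\~nez-Betancourt \cite[Theorem 4.8]{MN} proved the bound
$\lceil\mu(I)/2\rceil$, where $\mu(I)$ is the number of minimal generators. The
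best result known to us is due to Nasernejad and Toledo \cite[Theorem 1.1]{NT}.
Their bound is $\lceil r(I)/2\rceil$, where $r(I)\le\min\{n+1,\mu(I)\}$ is the rank
over $\FF_2$ of the vectors $(\va,1)$, with $\va$ running through all minimal
vertex covers.

We show that it is enough to look at one compact face of the Newton polyhedron
of $I$ at a time. Let $\rho(I)$ be the largest rank over $\FF_2$ of the vectors
$(\va,1)$ with $\va$ on a single compact face. Then $\rho(I)\le r(I)$, and
$\rho(I)$ is also at most the analytic spread $\ell(I)\le n$. Our results can be
summarized as follows. {\em If $A(\D)$ is not standard graded, then}
\begin{enumerate}
\item[(a)] $\delta(\D)\le\lceil\rho(I)/2\rceil\le\lceil\ell(I)/2\rceil$;
\item[(b)] $\delta(\D)\le\min\{\lceil m/2\rceil,q\}$, {\em where $m$ is the number
of facets of $\D$ and $q$ is the largest number of facets through a vertex};
\item[(c)] $\delta(\D)\le5$ {\em if $\dim\D\le2$}.
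\end{enumerate}

In Section 1 we study a cover of order $\delta(\D)$ which cannot be decomposed,
but which can be decomposed once an entry is raised by one. This leads to (b) and
to the bound $\lceil n/2\rceil$ in Theorem \ref{first bounds}.

The passage from $n$ to the analytic spread rests on a fact about affine monoids,
which is the subject of Section 2. By Theorem \ref{holes}, the first hole appears
in a degree not exceeding half the rank. As a consequence, the number $n-1$ in
the normality criterion of Reid, Roberts and Vitulli \cite{RRV} for arbitrary
monomial ideals can be replaced by $\lceil n/2\rceil$. The usual test for the
integer decomposition property of a lattice polytope is halved in the same way.

Statement (a) is proved in Section 3 as Theorem \ref{main}. It is sharp for odd
cycles, and Example \ref{crown} shows that $r(I)$ can be arbitrarily large while
$\rho(I)\le3$.

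For a graph $\D$ only the degree 2 has to be tested \cite[Theorem 5.1]{HHT}. In
higher dimensions we know of no earlier bound which is independent of the size of
$\D$. Statement (c), which is Theorem \ref{dimension two} in Section 4, provides
one in dimension two. The conjecture of Conforti and Cornu\'ejols would give the
constant 3 in place of 5. We do not reach this value, and we do not settle the
conjecture.

\section{Indecomposable covers of least order}

Vectors are compared componentwise, and $\ve_1,\ldots,\ve_n$ denote the unit
vectors. We allow elements of $[n]$ which belong to no facet.

For $k\ge1$, a {\em gap of order $k$} is a $k$-cover which is not a sum of $k$
1-covers. Equivalently, it is a $k$-cover $\vc$ for which there are no $k$ vertex
covers with sum $\le\vc$. Thus $\delta(\D)\ge2$ is the least order of a gap. A
$k$-cover lying below a gap of order $k$ is again a gap. In particular, a gap of
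order $k$ remains one if all entries greater than $k$ are replaced by $k$.

Throughout this section we assume that $k=\delta(\D)$ is finite, and we fix a
vector $\vc$ which is maximal among the gaps of order $k$ in $\{0,\ldots,k\}^n$.
There is a vertex $v$ with $0<c_v<k$, since otherwise $\vc$ would be $k$ times a
vertex cover.

Let $\va\le\vc$ be a vertex cover. We call a facet $F$ an {\em obstruction} for
$\va$ if
\[
\vc(F)-\va(F)\le k-2.
\]

\begin{Lemma}\label{obstruction}
Every vertex cover $\va\le\vc$ has an obstruction.
\end{Lemma}

\begin{proof}
Otherwise $\vc-\va$ is a $(k-1)$-cover. By the minimality of $k$ it is a sum of
$k-1$ 1-covers, so that $\vc$ is not a gap.
\end{proof}

For a vertex $v$ with $0<c_v<k$, a {\em $v$-system} is a sequence of vertex covers
$\va_1,\ldots,\va_k$ such that $\va_1+\cdots+\va_k\le\vc+\ve_v$. Such systems exist
by the maximality of $\vc$. Since $c_v\ge1$, their members satisfy $\va_i\le\vc$.

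\begin{Lemma}\label{system}
Let $\va_1,\ldots,\va_k$ be a $v$-system and $F$ an obstruction for $\va_i$. Then
\[
v\in F,\qquad \va_i(F)=\vc(F)-k+2\ge2,\qquad \va_j(F)=1\ \text{ for } j\ne i.
\]
\end{Lemma}

\begin{proof}
We have
\[
k-1\le\sum_{j\ne i}\va_j(F)\le\vc(F)-\va_i(F)+\ve_v(F)\le k-2+\ve_v(F)\le k-1,
\]
so equality holds at each step.
\end{proof}

\begin{Theorem}\label{first bounds}
Suppose that $\D$ has $m$ facets and that each vertex lies in at most $q$ of them.
If $A(\D)$ is not standard graded, then
\[
\delta(\D)\le\min\{q,\ \lceil m/2\rceil,\ \lceil n/2\rceil\}.
\]
\end{Theorem}

\begin{proof}
Choose $v$ with $0<c_v<k$ and a $v$-system $\vg_1,\ldots,\vg_k$. By Lemmas
\ref{obstruction} and \ref{system}, these covers have $k$ distinct obstructions,
all containing $v$. Hence $k\le q$.

As $\vc-\ve_v$ is a $(k-1)$-cover, there are vertex covers
$\vg_{k+1},\ldots,\vg_{2k-1}$ with sum $\le\vc-\ve_v$. Then $\vg_i\le\vc$ for all
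$i$, and
\begin{equation}\label{frame}
\vg_1+\cdots+\vg_{2k-1}\le2\vc.
\end{equation}
If a facet $F$ were an obstruction for both $\vg_i$ and $\vg_j$, where $i\ne j$,
then (\ref{frame}) would give
\[
2k-3\le\sum_{h\ne i,j}\vg_h(F)\le2\vc(F)-\vg_i(F)-\vg_j(F)\le2k-4.
\]
Therefore $2k-1\le m$, by Lemma \ref{obstruction}.

Finally, suppose that $2k-1>n$. Replace the first entry of each $\vg_i$ by 1. The
resulting vectors are linearly dependent over $\FF_2$. Hence there is a set $U$ of
$2j$ indices, $1\le j\le k-1$, such that
\[
\sum_{i\in U}\vg_i=2\vc'+\eta\,\ve_1\qquad\text{with }\vc'\in\NN^n,\ \eta\in\{0,1\}.
\]
For each facet $F$ we get $2\vc'(F)\ge2j-1$, so $\vc'$ is a $j$-cover. By
(\ref{frame}) we have $2(\vc-\vc')\ge\sum_{i\notin U}\vg_i$, and this sum has
$2(k-j)-1$ terms. So $\vc-\vc'$ is a $(k-j)$-cover. Both orders are smaller than
$k$. It follows that $\vc$ is a sum of $k$ 1-covers, a contradiction.
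\end{proof}

Halving a sum of an odd number of generators is the idea behind
\cite[Theorem 4.8]{MN}, and splitting such a sum along a dependence over $\FF_2$
is taken from \cite[Lemma 2.1]{NT}. The maximal gap lets us write down
(\ref{frame}) directly and relate it to the facets.

\begin{Example}\label{cycle}
The following example is well known, see \cite{MN}. Let $\D^*$ be the cycle of
length $n=2s-1\ge3$, so that $I^*(\D)$ is its edge ideal. Then $(1,\ldots,1)$ is a
gap of order $s$. There is no gap of order $j<s$. Indeed, a $j$-cover without zero
entries lies above a sum of $s-1$ disjoint edges. A $j$-cover with a zero entry is
supported on a path, and it lies above a sum of $j$ edges by the weighted form of
K\"onig's theorem.

Thus $\delta(\D)=s=\lceil n/2\rceil$. Adding an isolated vertex to $\D$ does not
change $\delta(\D)$, so the bound $\lceil n/2\rceil$ is attained for every $n\ge3$.
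For $s=2,3,4$ one has $m=2s-1$ and $q=s$, and all three bounds are attained.
\end{Example}

\section{Holes of affine monoids}

By the {\em degree} of a vector of $\ZZ^{n+1}$ we mean its last entry. Let
$\cG\subset\ZZ^{n+1}$ be a finite set of vectors of degree 0 or 1, and let $M$ be
the monoid which it generates. A {\em hole} of $M$ is a point of
$\ZZ^{n+1}\cap\RR_{\ge0}\cG$ which does not belong to $M$.

\begin{Theorem}\label{holes}
Let $r$ be the dimension of the linear span of $\cG$. If $M$ has a hole, then it
has a hole of degree at most $r/2$.
\end{Theorem}

\begin{proof}
Let $k$ be the least degree of a hole, and suppose that $2k\ge r+1$. We first show
that
\begin{equation}\label{half}
\vu\in\ZZ^{n+1},\ 2\vu\in M\quad\Longrightarrow\quad\vu\in M.
\end{equation}
Take a counterexample $2\vu=\vg_1+\cdots+\vg_s$, $\vg_i\in\cG$, with $s$ as small as
possible. Then $\vu$ is a hole, so that
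\begin{equation}\label{chain}
s\ge2\deg\vu\ge2k\ge r+1.
\end{equation}
No nonempty proper subsum of $\vg_1+\cdots+\vg_s$ lies in $2\ZZ^{n+1}$. Otherwise the
complementary subsum would lie there too, the halves of both would belong to $M$
by the choice of $s$, and so would $\vu$.

There is a relation $\alpha_1\vg_1+\cdots+\alpha_{r+1}\vg_{r+1}=0$ whose coefficients
are integers with greatest common divisor 1. The $\vg_i$ with odd $\alpha_i$ form a
nonempty subsum which lies in $2\ZZ^{n+1}$. Hence $s=r+1$, and equality holds
throughout (\ref{chain}). In particular, $\deg\vu=k$ and all $\vg_i$ have degree 1.
After renumbering and possibly changing the sign of the relation, we have
$\alpha_1=\max_i|\alpha_i|$. Then
\[
\vu-\vg_1=\sum_{i=2}^{s}\frac{\alpha_1+\alpha_i}{2\alpha_1}\,\vg_i
\]
is a lattice point of $\RR_{\ge0}\cG$ of degree $k-1$. So it belongs to $M$, and
$\vu\in M$. This proves (\ref{half}).

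Now let $\vu$ be any hole of degree $k$. By Carath\'eodory's theorem,
$\vu=\sum_{i=1}^s y_i\vg_i$ with $s\le r$, $\vg_i\in\cG$ and positive rational numbers
$y_i$. Subtracting $\sum\lfloor y_i\rfloor\vg_i$ leaves a hole, again of degree $k$.
So we may assume that $0<y_i<1$ for all $i$. The lattice point
\[
\vu'=\sum_{i=1}^s(1-y_i)\vg_i
\]
has degree at most $r-k<k$, whence $\vu'\in M$. Let $D$ be a common denominator of
the $y_i$. Choose a power $p$ of 2 with $py_i\ge D$ for all $i$, and an integer $t$
with $0\le t<D$ such that $D$ divides $p+t$. In the identity
\[
p\,\vu=t\,\vu'+\sum_{i=1}^s\big((p+t)y_i-t\big)\vg_i
\]
all coefficients are nonnegative integers. Thus $p\,\vu\in M$. Repeated application
of (\ref{half}) gives $\vu\in M$, a contradiction.
\end{proof}

The reflection $\vu\mapsto\vu'$ of the fundamental parallelepiped is a classical
device; it was used for Hilbert bases by Seb\H o \cite{Se}. The parity step is
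again in the spirit of \cite{MN,NT}.

\begin{Corollary}\label{polytope}
Let $P\subset\RR^n$ be a lattice polytope of dimension $d$. If every lattice point
of $kP$ is a sum of $k$ lattice points of $P$ for $1\le k\le(d+1)/2$, then the same
is true for all $k\ge1$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{holes} to $\cG_P=\{(\va,1):\ \va\in P\cap\ZZ^n\}$, which spans a
space of dimension $d+1$.
\end{proof}

\begin{Corollary}\label{normal}
Let $J\subset S$ be a nonzero monomial ideal, not necessarily squarefree. If $J^k$
is integrally closed for $k\le\lceil n/2\rceil$, then $J$ is normal.
\end{Corollary}

\begin{proof}
Let $\cG$ consist of the vectors $(\ve_i,0)$ and of the vectors $(\va,1)$ for which
$x^{\va}$ is a minimal generator of $J$. Then $r=n+1$, and the holes of degree $k$
correspond to the monomials of $\overline{J^k}$ which are not in $J^k$.
\end{proof}

The standard forms of these two tests require $k\le d-1$ (see \cite{BGT}) and
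$k\le n-1$ \cite[Proposition 3.1]{RRV}; Singla \cite{Si} replaced $n-1$ by
$\ell(J)-1$. Those results bound the degree of the last new generator of the
normalization, whereas Theorem \ref{holes} bounds the degree of the first one.

\begin{Example}
Let $d=2s-1\ge3$, and let $P\subset\RR^d$ be the simplex with the vertices
$0,\ \ve_1+\ve_2,\ldots,\ve_{d-1}+\ve_d,\ \ve_d+\ve_1$. Its normalized volume is 2. The
only nonzero lattice point of its half-open fundamental parallelepiped is
$(1,\ldots,1,s)$. So the first hole has degree $s=(d+1)/2$, and Corollary
\ref{polytope} is sharp.
\end{Example}

\section{Compact faces of the Newton polyhedron}

We return to $I=I^*(\D)$. Its Newton polyhedron $N$ is the convex hull of the
1-covers of $\D$. It has recession cone $\RR^n_{\ge0}$ and is contained in
\[
Q=\{\vx\in\RR^n_{\ge0}:\ \vx(F)\ge1\text{ for all facets $F$ of $\D$}\}.
\]
By a theorem of Bivi\`a-Ausina \cite{Bi}, the analytic spread of $I$ is
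\[
\ell(I)=1+\max\{\dim P:\ P\text{ is a compact face of }N\}.
\]
This formula is all that we need to know about $\ell(I)$. With $\cG_P$ as in the
proof of Corollary \ref{polytope}, we set
\[
\rho(I)=\max\{\operatorname{rank}_{\FF_2}\cG_P:\ P\text{ is a compact face of }N\}.
\]
A compact face is the set on which some linear form with positive coefficients
attains its minimum over $N$. Hence its lattice points are minimal vertex covers,
and $\rho(I)\le\min\{\ell(I),r(I)\}$.

\begin{Lemma}\label{face}
Let $P$ be a compact face of $N$. A lattice point of $jP$ which is not a sum of $j$
lattice points of $P$ is a gap of order $j$.
\end{Lemma}

\begin{proof}
The point is a $j$-cover because $P\subseteq Q$. If it were a sum of $j$ 1-covers,
then the average of these would lie in the face $P$, and hence so would each of
them.
\end{proof}

We treat the cases $N=Q$ and $N\ne Q$ separately.

\begin{Proposition}\label{integral}
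If $N=Q$ and $A(\D)$ is not standard graded, then $\delta(\D)\le\ell(I)/2$.
\end{Proposition}

\begin{proof}
Let $k=\delta(\D)$ and choose a gap $\vc$ which is a minimal $k$-cover. Let $P$ be
the face of $Q$ defined by the equations $x_i=0$ for all $i$ with $c_i=0$, and
$\vx(F)=1$ for all facets with $\vc(F)=k$. By the minimality of $\vc$, every $i$ with
$c_i>0$ belongs to one of these facets. So $P$ is a compact face of $N$, and
therefore a lattice polytope of dimension at most $\ell(I)-1$. The point
$\vc\in kP$ is not a sum of $k$ lattice points of $P$. By Corollary \ref{polytope}
and Lemma \ref{face}, there is a gap of order at most $\ell(I)/2$.
\end{proof}

\begin{Proposition}\label{nonintegral}
If $N\ne Q$, then $\delta(\D)\le\lceil\ell(I)/2\rceil$.
\end{Proposition}

\begin{proof}
Choose a rational point $\vu\in Q\setminus N$. It violates an inequality which
defines an $(n-1)$-dimensional face $E$ of $N$. The coefficients of this inequality
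are nonnegative, and its right-hand side is positive because $\vu\ge0$. So we can
write it as $\vw\cdot\vx\ge1$. Let $W=\{i:\ w_i>0\}$, and let $\pi:\RR^n\to\RR^W$ be
the projection.

We claim that $|W|\le\ell(I)$. Every point of $E$ lies above a minimal point of $E$,
and the two have the same image under $\pi$ since $\vw\cdot\vx=1$ on $E$. The face
which contains a minimal point of $E$ in its relative interior is compact. For
otherwise it would have some $\ve_i$ as a recession direction, and we could lower
the $i$-th coordinate of the point within $E$. Thus $\pi(E)$ is covered by the
images of finitely many compact faces of $N$. As
$\dim\pi(E)\ge(n-1)-(n-|W|)=|W|-1$, the claim follows.

Let $\Gamma$ be the complex on $W$ whose facets are the facets of $\D$ contained in
$W$. A $j$-cover of $\Gamma$ extends to a $j$-cover of $\D$ if we put $j$ in all
positions outside $W$. Hence $\pi(\vw)\cdot\va\ge1$ for all 1-covers $\va$ of
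$\Gamma$; in particular $\Gamma$ has at least one facet. Choose $j\ge 1$ with
$j\vu\in\NN^n$. Then $\pi(j\vu)$ is a $j$-cover of $\Gamma$, and it is a gap because
$\pi(\vw)\cdot\pi(j\vu)<j$. Theorem \ref{first bounds} now yields a gap of $\Gamma$ of
order at most $\lceil|W|/2\rceil$. Its extension is a gap of $\D$, since $\pi$ maps
1-covers of $\D$ to 1-covers of $\Gamma$.
\end{proof}

\begin{Theorem}\label{main}
The algebra $A(\D)$ is standard graded if and only if $I^{(k)}=I^k$ for all
$k\le\lceil\rho(I)/2\rceil$. In particular, it suffices that this equality holds for
$k\le\lceil\ell(I)/2\rceil$.
\end{Theorem}

\begin{proof}
Write $\rho=\rho(I)$ and $\ell=\ell(I)$. If $\rho=\ell$, the assertion follows from
Propositions \ref{integral} and \ref{nonintegral}. If $\rho<\ell$, we show that there
always is a gap of order at most $\lceil\rho/2\rceil$.

Let $P$ be a compact face of dimension $\ell-1$. The group $L$ generated by $\cG_P$
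is free of rank $\ell$. Hence we find $\rho+1$ elements of $\cG_P$ whose classes in
$L/2L$ are linearly independent. Their classes in $\FF_2^{n+1}$ are dependent, by
the definition of $\rho$. So a nonempty subset of them has a sum of the form
$2(\vc,j)$ with $(\vc,j)\in\ZZ^{n+1}$. This subset has $2j\le\rho+1$ elements, and
$\vc\in jP$. The sum is not in $2L$, so $(\vc,j)\notin L$. By Lemma \ref{face}, $\vc$
is a gap of order $j\le\lceil\rho/2\rceil$.
\end{proof}

We obtain a finite version of \cite[Theorem 1.4]{HHTZ}.

\begin{Corollary}\label{Mengerian}
Let $t=\min\{\lceil\rho(I)/2\rceil,\lceil m/2\rceil,q\}$, with $m$ and $q$ as in
Theorem {\rm\ref{first bounds}}. Then the following statements are equivalent:
\par{\rm(i)} $A(\D)$ is standard graded,
\par{\rm(ii)} $\D^*$ is Mengerian,
\par{\rm(iii)} $\sigma(\vc)=o(\vc)$ for all $\vc\in\{0,1,\ldots,t\}^n$,
\par{\rm(iv)} $I^{(k)}=I^k$ for all $k\le t$.
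\end{Corollary}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) hold by definition. If
there is a gap of order $k\le t$, then there is one with entries $\le k$, and it
satisfies $\sigma(\vc)<k\le o(\vc)$. So (iii) implies (iv). By Theorems
\ref{first bounds} and \ref{main}, (iv) implies (i).
\end{proof}

Since $\rho(I)\le r(I)\le\mu(I)$, Theorem \ref{main} contains \cite[Theorem 1.1]{NT}
and \cite[Theorem 4.8]{MN}. In Example \ref{cycle} we have
$\delta(\D)=\lceil n/2\rceil$, so both bounds of Theorem \ref{main} are attained
there. The next example shows that $r(I)$ is not bounded by any function of
$\ell(I)$.

\begin{Example}\label{crown}
Let $s\ge3$, and let $\D$ be the graph on two disjoint sets $U=\{u_1,\ldots,u_s\}$
and $V=\{v_1,\ldots,v_s\}$ with the edges $\{u_i,v_j\}$, $i\ne j$. Its minimal vertex
covers are the complements of the maximal independent sets
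\[
U,\quad V,\quad\{u_1,v_1\},\ldots,\{u_s,v_s\}.
\]
The last $s$ of them show that $r(I)\ge s$. The vertices of a compact face of $N$
correspond to the independent sets of largest weight $\omega$ for some positive
weights. The total weight of $U\cup V$ is at most $2\omega$. As $s\ge3$, at most one
pair $\{u_i,v_i\}$ can have weight $\omega$. Hence $\rho(I)\le\ell(I)\le3$.
\end{Example}

\section{Complexes of dimension two}

None of the preceding bounds is controlled by the dimension of $\D$. This section
is devoted to the following result.

\begin{Theorem}\label{dimension two}
Let $\dim\D\le2$. Then $A(\D)$ is standard graded if and only if it has no minimal
generator of degree $2$, $3$, $4$ or $5$.
\end{Theorem}

We shall see that a gap of least order $k\ge6$ would have to satisfy too many
linearly independent equations $\vc(F)=k$. Arguments of this kind occur in Lehman's
work on minimally non-ideal matrices \cite{Le} and in Gasparian's proof of the
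perfect graph theorem \cite{Ga}.

Until the end of the proof we assume that $\dim\D\le2$ and
$6\le k=\delta(\D)<\infty$. Among the gaps of order $k$ in $\{0,\ldots,k\}^n$ we
choose $\vc$ such that
\begin{equation}\label{choice}
\sum_{i=1}^n\min\{c_i,2\}
\end{equation}
is as large as possible and, subject to this, $\sum_i c_i$ is as large as possible.
Then $\vc$ is maximal, so Lemmas \ref{obstruction} and \ref{system} apply. We call
$c_v$ the {\em weight} of $v$, and we call a facet $F$ {\em tight} if $\vc(F)=k$. Let
$\cT$ be the family of the sets $\{v\in F:\ c_v>0\}$, where $F$ is tight, and let $V$
be the union of these sets. Fix a subfamily $\cB\subseteq\cT$ whose incidence
vectors form a basis of the rational span of the incidence vectors of $\cT$. Then
$|\cB|\le|V|$, and we have the following principle.

\medskip
$(*)$ \ If $\vx,\vx'\in\QQ^n$ and $\vx(T)=\vx'(T)$ for all $T\in\cB$, then
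$\vx(T)=\vx'(T)$ for all $T\in\cT$.
\medskip

For a vertex cover $\va\le\vc$ and $T\in\cT$ put
\[
\lambda_{\va}(T)=\va(T)-1=(\va-\vc/k)(T).
\]
This is a nonnegative integer, and the second expression shows that $(*)$ applies
to $\lambda_{\va}$. Let $\cB(\va)=\{T\in\cB:\ \lambda_{\va}(T)>0\}$. Members of $\cT$ with
three elements will be called {\em triples}.

\begin{Lemma}\label{classes}
Let $1\le c_v\le k-2$, and let $\va_1,\ldots,\va_k$ be a $v$-system.
\par{\rm(i)} $\sum_i\lambda_{\va_i}(T)\le\ve_v(T)$ for all $T\in\cT$. In particular,
the $\lambda_{\va_i}$ take only the values $0$ and $1$, the families $\cB(\va_i)$ are
pairwise disjoint, and all their members contain $v$.
\par{\rm(ii)} At least $k-1-c_v$ of the $\va_i$ vanish at $v$.
\par{\rm(iii)} Suppose that $\va_i$ vanishes at $v$. Then every obstruction $F$ for
$\va_i$ is tight and satisfies $\va_i(F)=2$. Moreover, $\cB(\va_i)$ is nonempty, each
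$T\in\cB(\va_i)$ is a triple, and $\va_i$ has the entry $1$ at both vertices of
$T\setminus\{v\}$.
\end{Lemma}

\begin{proof}
Statements (i) and (ii) follow by evaluating $\sum_i\va_i\le\vc+\ve_v$ on $T$ and on
$\{v\}$. For (iii), let $F$ be an obstruction for $\va_i$. By Lemma \ref{system} it
contains $v$, and since $|F|\le3$ we get
\[
2\ge\va_i(F)=\vc(F)-k+2\ge2.
\]
So $F$ is tight and $\va_i(F)=2$. As an obstruction exists, $\lambda_{\va_i}$ is not
identically zero, and $\cB(\va_i)\ne\emptyset$ by $(*)$. Each $T\in\cB(\va_i)$ contains
$v$ and satisfies $\va_i(T)=2$, which gives the remaining assertions.
\end{proof}

Let $d_v$ be the number of triples in $\cB$ which contain $v$. Lemma \ref{classes}
shows that
\begin{equation}\label{degree}
d_v\ge k-1-c_v\qquad\text{if }1\le c_v\le k-2.
\end{equation}
We call such a vertex $v$ {\em critical} if equality holds in (\ref{degree}).

\begin{Lemma}\label{critical}
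No triple of $\cB$ contains two critical vertices.
\end{Lemma}

\begin{proof}
Suppose that $u\ne v$ are critical vertices of a triple $T\in\cB$. In a $u$-system,
at least $d_u$ members $\va$ vanish at $u$, and their families $\cB(\va)$ are disjoint
nonempty sets of triples through $u$. So one of these members satisfies
$\cB(\va)=\{T\}$. In the same way we find a member $\vb$ of a $v$-system with
$\cB(\vb)=\{T\}$. By $(*)$ we have $\lambda_{\va}=\lambda_{\vb}$ on all of $\cT$.

Let $F$ be an obstruction for $\va$. By Lemma \ref{classes}(iii), $F$ is tight and
$\va(F)=2$. Hence $\vb(F)=2$, and Lemma \ref{classes}(i) gives $v\in F$. Thus
$(\vc+\ve_v-\va)(F)=k-1$. On the facets which are not obstructions, already
$\vc-\va$ takes a value $\ge k-1$. Therefore $\vc+\ve_v-\va$ is a $(k-1)$-cover. By the
minimality of $k$, it follows that $\va$ is a member of some $v$-system.

Since $v\in T\setminus\{u\}$, the cover $\va$ does not vanish at $v$. So this
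$v$-system has at least $k-1-c_v$ other members which vanish at $v$. By Lemma
\ref{classes} they provide $k-1-c_v$ triples of $\cB$ through $v$, all different
from $T$. This contradicts the assumption that $v$ is critical.
\end{proof}

Inequality (\ref{degree}) says little about vertices of large weight, and it is
here that (\ref{choice}) is used. We call a vertex {\em heavy} if its weight is at
least $k-2$. A member of $\cT$ contains at most one heavy vertex, and a triple with a
heavy vertex has the weights $1,1,k-2$. A triple of $\cB$ is {\em pendant} if it
contains a heavy vertex which lies in no other member of $\cB$.

\begin{Lemma}\label{pendant}
Every vertex $v$ of weight $1$ lies in at least $k-2$ triples of $\cB$ which are not
pendant.
\end{Lemma}

\begin{proof}
Let $Z$ be the set of the vertices $z$ of weight $k-2$ such that every tight facet
containing $z$ also contains $v$. Put
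\[
\vc'=\vc+\ve_v-\sum_{z\in Z}\ve_z.
\]
We check that $\vc'(F)\ge k$ for every facet $F$. This is clear if
$F\cap Z=\emptyset$. If $|F\cap Z|=1$, then $F$ contains $v$ or is not tight. If
$|F\cap Z|\ge2$, then $\vc'(F)\ge2(k-3)\ge k$. So $\vc'$ is a $k$-cover in
$\{0,\ldots,k\}^n$. The sum (\ref{choice}) is larger for $\vc'$ than for $\vc$. Hence
$\vc'$ is not a gap, and there is a $v$-system with $\va_1+\cdots+\va_k\le\vc'$.

By Lemma \ref{classes} it is enough to show that $\cB(\va_i)$ contains a triple which
is not pendant whenever $\va_i$ vanishes at $v$. Suppose that
$\cB(\va_i)=\{T_1,\ldots,T_s\}$ consists of pendant triples, with heavy vertices
$z_1,\ldots,z_s$. Then
\[
\lambda_{\va_i}(T)=(\ve_{z_1}+\cdots+\ve_{z_s})(T)
\]
for all $T\in\cB$, and by $(*)$ for all $T\in\cT$. By Lemma \ref{classes}(i), every
tight facet through $z_1$ contains $v$. So $z_1\in Z$, and $\vc'(T_1)\le k$. On the
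other hand, $\sum_j\va_j(T_1)\ge k+1$ because $\va_i(T_1)=2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension two}]
We have to show that the above assumptions are contradictory. Let each $v\in V$
distribute a charge of 1 in equal parts among
\begin{itemize}
\item[--] the members of $\cB$ containing $v$, if $v$ is heavy;
\item[--] the triples of $\cB$ containing $v$, if $2\le c_v\le k-3$;
\item[--] the triples of $\cB$ which contain $v$ and are not pendant, if $c_v=1$.
\end{itemize}
These families are nonempty by $(*)$, by (\ref{degree}) and by Lemma \ref{pendant},
respectively. A vertex of weight 1 gives at most $1/(k-2)\le1/4$ to any one triple.

Let $H=\{v\in V:\ c_v\ge k-3\}$. We claim that each $T\in\cB$ receives at most 1, and
that $|T\cap H|=1$ if $T$ receives exactly 1.

\smallskip\noindent
Case 1: $T$ has a heavy vertex. The other vertices of $T$ have weight at most
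$2<k-3$, so $|T\cap H|=1$. If $|T|\le2$ or if $T$ is pendant, then only the heavy
vertex contributes. Otherwise $T$ receives at most $\frac12+\frac14+\frac14=1$.

\smallskip\noindent
Case 2: $T$ has no heavy vertex and $|T|\le2$. Then $T$ receives nothing.

\smallskip\noindent
Case 3: $T$ is a triple with largest weight $k-3$. Its weights are $1,2,k-3$, so
$|T\cap H|=1$. Let $u$ and $v$ be its vertices of weights 2 and $k-3$. By
(\ref{degree}) we have $d_u\ge k-3\ge3$ and $d_v\ge2$. By Lemma \ref{critical},
$d_u\ge4$ or $d_v\ge3$. Hence $T$ receives at most
\[
\max\Big\{\frac14+\frac14+\frac12,\ \frac14+\frac13+\frac13\Big\}=1.
\]

\smallskip\noindent
Case 4: $T$ is a triple with all weights at most $k-4$. Each of its vertices
contributes at most $1/3$, and one which is not critical contributes at most
$1/4$. By Lemma \ref{critical}, $T$ receives less than 1.

\smallskip
This proves the claim. Adding up the charges we get $|V|\le|\cB|$. Therefore
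$|V|=|\cB|$, the incidence vectors of $\cB$ form a basis of $\QQ^V$, and every
$T\in\cB$ receives exactly 1. Now the incidence vector of $H$ and the vector $\vc/k$
both take the value 1 on all members of $\cB$. So they agree on $V$, which means
that all vertices of $V$ have weight $k$.

To see that this is impossible, take any vertex cover $\va\le\vc$ and an obstruction
$F$ for it. Since $\va(F)\ge2$, there are two vertices $u,u'\in F$ at which $\va$ has
the entry 1, and
\[
(c_u-1)+(c_{u'}-1)\le\vc(F)-\va(F)\le k-2.
\]
So one of them, say $u$, satisfies $1\le c_u\le k/2\le k-2$. By (\ref{degree}) we have
$d_u\ge1$, and thus $u\in V$. This is the desired contradiction.
\end{proof}

\begin{Corollary}
Let $I=I^*(\D)$ be a squarefree monomial ideal of big height at most $3$. Then the
following statements are equivalent:
\par{\rm(i)} $I^{(k)}=I^k$ for all $k$,
\par{\rm(ii)} $\D^*$ is Mengerian,
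\par{\rm(iii)} $\sigma(\vc)=o(\vc)$ for all $\vc\in\{0,1,\ldots,5\}^n$,
\par{\rm(iv)} $I^{(k)}=I^k$ for $k=2,3,4,5$.
\end{Corollary}

\begin{proof}
Argue as for Corollary \ref{Mengerian}, using Theorem \ref{dimension two}.
\end{proof}

For the cycle of length 5, Example \ref{cycle} gives a two-dimensional complex with
$\delta(\D)=3$. So the optimal constant in Theorem \ref{dimension two} is 3, 4 or 5.
The conjecture of Conforti and Cornu\'ejols predicts that if there is a gap at all,
then there is one of some order $k$ with all entries in $\{0,1,k\}$. Such a gap is
not above $k$ times a vertex cover, so some facet carries only entries 0 and 1.
The conjecture would therefore give $\delta(\D)\le\dim\D+1$. For $\dim\D\ge3$ we do
not know whether the finite values of $\delta(\D)$ are bounded by any function of
the dimension.

\end{document}
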